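\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
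\title{Rational tails and uniformity of integral points on stable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ascher, DeVleming and Turchet state that the Lang--Vojta conjecture implies a uniform bound for the moduli-stably integral points on stable surfaces whose models have almost ample log cotangent sheaf on every fiber. We show that this bound fails, even for smooth surfaces with smooth boundary. The implication therefore cannot hold as stated unless the conjecture is false. We give a short proof of a corrected theorem: all but boundedly many of the points lie on boundedly many rational or elliptic curves, and these exceptions disappear if the closed fibers contain no rational curves of a kind we call tails. We also give short proofs of the theorems of the same authors on subvarieties and on finiteness of integral points.
\end{abstract}
\maketitle

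\section{Introduction}
The conjectures of Lang and Vojta predict that integral points on a variety of log general type are not Zariski dense. Caporaso, Harris and Mazur \cite{CHM} discovered that a prediction of this kind, applied to fibered powers, gives bounds that are uniform in families. For integral points the model matters, since blowing up the boundary in closed fibers creates new integral points. Ascher, DeVleming and Turchet therefore use \emph{good models}, which are pulled back from a model of the moduli stack of stable pairs, and call the resulting points \emph{$ms$-integral}. Their main theorem is the following. Throughout, $K$ is a number field and $S$ is a finite set of places including the infinite ones.

\begin{statement}[{\cite[Theorem 1.12]{ADT}}]\label{st}
Assume the Lang--Vojta conjecture. There is a bound $N(K,S,v)$ for the number of $ms$-integral points on any log canonical stable surface pair $(X,D)$ of volume $v$, with $D$ reduced and $\mathbb Q$-Cartier, having a good model all of whose fibers have almost ample log cotangent sheaf.
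\end{statement}

Our aim is a simpler proof. We do not prove Statement \ref{st} at full strength, because its conclusion is false.

\subsection{Failure of the uniform bound}
The following theorem is unconditional. It shows that a proof of Statement \ref{st} would disprove the Lang--Vojta conjecture.

\begin{theorem}[see Appendix \ref{app}]\label{thm:counter}
There is a volume $v$ such that, for any model of the moduli stack and suitable $K$ and $S$, the pairs in Statement \ref{st} have arbitrarily many $ms$-integral points. This remains true if $X$ and $D$ are required to be smooth.
\end{theorem}

\subsection{Uniformity}
The extra points are caused by certain rational curves in the closed fibers.

\begin{definition}\label{def:tail}
Let $D_0$ be an effective $\mathbb Q$-Cartier divisor on a projective scheme $X_0$ over a field. A \emph{tail} of $(X_0,D_0)$ is a morphism $g:\PP^1\to X_0$, over the algebraic closure, such that either
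\begin{enumerate}
\item $g^{-1}(D_0)$ consists of one or two points, or
\item $\deg g^*D_0<0$.
\end{enumerate}
\end{definition}

\begin{theorem}[see Section \ref{sec:main}]\label{thm:main}
Assume the Lang--Vojta conjecture. There is $N=N(K,S,v)$ with the following property. Let $(X,D)$ be a log canonical stable surface pair over $K$ of volume $v$, with almost ample log cotangent sheaf and with a good model $(\cX,\cD)$. Then all but at most $N$ of its $ms$-integral points lie on at most $N$ curves of geometric genus $\le1$, each of which has a reduction containing a tail.

In particular, if no closed fiber of $(\cX,\cD)$ has a tail, there are at most $N$ $ms$-integral points.
\end{theorem}

No positivity is assumed on the closed fibers. When it is assumed, it excludes tails of type (1) on the normal fibers, and we recover the following part of Statement \ref{st}.

\begin{corollary}[see Section \ref{sec:main}]\label{cor:normal}
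Statement \ref{st} holds for the pairs whose good models have geometrically normal closed fibers containing no rational curve of negative $\cD$-degree.
\end{corollary}

The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}
\item One inequality between orders of vanishing shows that the moduli space of pairs with $n\gg0$ points is of log general type (Proposition \ref{prop:power}). This replaces the fibered power theorem of \cite{AT}, which is quoted in \cite{ADT}.
\item A tensor power of an injective linear map is injective, and this puts the points on a divisor of bounded degree (Theorem \ref{thm:degree}). Curves and surfaces are treated together, without the descending inductions of \cite[Sections 6 and 8]{ADT}.
\item Blowing up over one point of a stable curve shows that a point which is not stably integral produces a tail (Lemma \ref{lem:tail}). This replaces \cite[Sections 9--11]{ADT}. It needs no stable maps, no auxiliary covers and no analysis of the double locus.
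\end{enumerate}

\begin{remark}
The deduction of Statement \ref{st} in \cite[Section 12]{ADT} passes through families in which $X\setminus D$ is generically canonical. We need no such assumption. Our example has tails of type (1), and we do not know whether tails of type (2) must be excluded. The reading of ``almost ample'' at singular points is explained in Remark \ref{rmk:reading}.
\end{remark}

\subsection{Subvarieties and finiteness}
The geometric input is that almost ampleness forces subvarieties to be of log general type \cite[Theorem 1.3]{ADT}. We obtain this by taking a determinant, without the theorem of Campana and P\u aun (Theorem \ref{thm:sub}). The same sections give the unconditional finiteness theorem \cite[Theorem 1.6]{ADT} (Corollary \ref{cor:finite}).

\section{Previous results}
\subsection{Rational points}
Lang's conjecture gives uniform bounds for curves \cite{CHM}, bounds for the degree of the closure of the rational points on surfaces \cite{Ha}, and uniform bounds in families of varieties whose subvarieties are all of general type \cite{AV,Ab2}. The strategy of mapping fibered powers to moduli is from \cite{CHM,Ha}. So is the idea of using products of forms that vanish along the fixed loci of automorphisms.

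\subsection{Integral points}
A variety $V$ is \emph{of log general type} if $K_{\overline V}+\Delta$ is big, where $(\overline V,\Delta)$ is a simple normal crossing compactification of a resolution of $V$.

\begin{conjecture}[Lang--Vojta]
If a quasi-projective variety over a number field has positive dimension and is of log general type, then the $S$-integral points of any model are not Zariski dense.
\end{conjecture}

Abramovich \cite{Ab1} introduced stably integral points and bounded them on elliptic curves, assuming this conjecture. Abramovich and Matsuki \cite{AM} treated principally polarized abelian surfaces, working as we do on coarse moduli spaces. Proposition \ref{prop:power} is a variant of their theorem and of \cite{AT}; what we contribute there is the short proof and the treatment of non-canonical points. The plan of bounding a degree and then passing to curves is that of \cite{ADT}. We know of no other argument for Statement \ref{st}, and of no earlier correction.

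Our counterexample places Abramovich's blow-up construction (see \cite[Section 0.3]{AM}) inside a stable family. A related degeneration appears in \cite[Appendix D]{ADT}. The absence of tails is an algebraic relative of Green's criterion for hyperbolic embedding \cite{Gr}.

\section{Preliminaries and notations}
Boundaries are reduced. A pair $(X,D)$ is \emph{stable} if it is semi-log canonical and $K_X+D$ is ample. The \emph{volume} of a stable surface pair is $(K_X+D)^2$. Log canonical pairs are geometrically integral.

\subsection{Moduli and good models}
Stable surface pairs of a given volume form a proper Deligne--Mumford stack $\cM$ over $\mathbb Q$ with projective coarse space \cite{KP,Ko}. We also let $\cM$ stand for a stack $[\overline{\cM}_{g,k}/\mathfrak S_k]$ of stable curves with $k$ unordered marked points. Let $(\cU,\cD_{\cU})$ be the universal pair, and let $\cO(1)$ be a relatively very ample power of its relative log canonical sheaf.

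As in \cite[Section 7]{ADT}, fix proper models $(\mathfrak U,\mathfrak D)\to\mathfrak M$ over a ring of integers. For curves we take the usual ones over $\mathbb Z$. A \emph{good model} of $(X,D)$ is a model $(\cX,\cD)$ over $\cO_{K,S}$, with $\cD$ effective and $\mathbb Q$-Cartier, which becomes a pullback of $(\mathfrak U,\mathfrak D)$ after a finite extension of $K$. A $K$-point is \emph{$ms$-integral} if, after a finite extension, it extends to a section of a good model that avoids $\cD$. For curves one says \emph{stably integral}.

Since $\mathfrak M$ is separated, any two good models agree after a finite extension. Enlarging $K$ or $S$ can only add $ms$-integral points, so we may enlarge them in any way that depends only on $v$.

\subsection{Results that we use}
For a log canonical pair, $\cF=\Omega^{[1]}_X(\log D)$ denotes the reflexive sheaf of logarithmic one-forms.

\begin{theorem}[{\cite[Theorem 1.4]{GK}}]\label{thm:GK}
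Let $\mu:\widetilde X\to X$ be a log resolution of a log canonical pair $(X,D)$ in characteristic zero, and let $\widetilde D=\mu^{-1}(D)_{\rm red}$. Then $\mu_*\Omega^1_{\widetilde X}(\log\widetilde D)=\cF$.
\end{theorem}

\begin{theorem}\label{thm:inputs}
Let $(Y,E)\to B$ be a stable family over a smooth complex projective variety, with log canonical general fiber. Put $L=K_{Y/B}+E$.
\begin{enumerate}
\item If the moduli map is generically finite, then $L$ is big \cite[Proposition 2.15]{PX}.
\item Let $p_i:Y^n_B\to Y$ be the projections and $E_n=\sum p_i^*E$. Then $(Y^n_B,E_n)$ is log canonical, and $K_{Y^n_B/B}+E_n=\sum p_i^*L$ \cite[Lemma 3.4 and Proposition 4.4]{AT}.
\end{enumerate}
\end{theorem}

Part (1) is the standard positivity theorem for stable families, and part (2) is a consequence of inversion of adjunction. We use no result of \cite{ADT}.

\section{Positivity of the log cotangent sheaf}
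\begin{definition}\label{def:aa}
A log canonical pair has \emph{almost ample} log cotangent sheaf if $\Sym^q\cF\otimes A^{-1}$ is generated by global sections at every point of $X\setminus D$, for some ample line bundle $A$ and some $q>0$. For a semi-log canonical pair, the condition is imposed on the normalization, with the conductor added to the boundary.
\end{definition}

\begin{remark}\label{rmk:reading}
This says that the augmented base locus of $\cO_{\PP(\cF)}(1)$ lies over $D$. That description is given in \cite[Remark 4.8]{ADT}, and the proofs there require it. However, \cite[Definition 4.7]{ADT} is written with the reflexive powers $\Sym^{[q]}\cF$. The two readings agree for log smooth pairs, and we prove Theorem \ref{thm:counter} under both.

With reflexive powers, even Theorem \ref{thm:sub} below would fail. Let $\pi:P\to X$ be the quotient of a fake projective plane by a group of order $7$. The fixed points are isolated, and a resolution of $X$ has Kodaira dimension one \cite{Ke}. Yet $\Sym^{[q]}\Omega^{[1]}_X\otimes A^{-1}$ is a direct summand of $\pi_*\Sym^q\Omega^1_P\otimes A^{-1}$. Since $\Omega^1_P$ is ample, the latter is $0$-regular, hence globally generated, for $q\gg0$.
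\end{remark}

The next proof is the usual one for an ample cotangent bundle \cite[6.3.28]{La}.

\begin{theorem}\label{thm:sub}
Let $(X,D)$ be log canonical, in characteristic zero, with almost ample log cotangent sheaf. If $Y\subset X$ is a subvariety not contained in $D\cup\operatorname{Sing}X$, then $Y\setminus D$ is of log general type.
\end{theorem}
\begin{proof}
Let $k=\dim Y>0$. Take $\mu$ to be an isomorphism over $X_{\rm reg}\setminus D$. Choose a resolution $\phi:\overline Y\to Y$ that maps to $\widetilde X$ and for which $\overline E=\phi^{-1}(D)_{\rm red}$ has simple normal crossings. Theorem \ref{thm:GK} gives a map
\begin{equation}\label{eq:pull}
\phi^*\cF\longrightarrow\Omega^1_{\overline Y}(\log\overline E).
\end{equation}
It is surjective at each point $y$ over $X_{\rm reg}\setminus D$ at which $\phi$ is an immersion. So the vector bundle $\Sym^q\Omega^1_{\overline Y}(\log\overline E)\otimes\phi^*A^{-1}$, of rank $r$ say, is generated at $y$. The wedge product of $r$ sections generating it at $y$ is a section of
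\begin{equation}\label{eq:det}
\tfrac{qr}{k}\,(K_{\overline Y}+\overline E)-r\phi^*A
\end{equation}
that does not vanish at $y$. Since $\phi^*A$ is big, so is $K_{\overline Y}+\overline E$.
\end{proof}

The following corollary is not needed later. Its proof follows Moriwaki \cite{Mo}.

\begin{corollary}\label{cor:finite}
If $(X,D)$ is log smooth over $K$, and $\cF$ is almost ample and globally generated, then any model of $X\setminus D$ has finitely many $S$-integral points.
\end{corollary}
\begin{proof}
Suppose that their closure has a component $Y$ of dimension $k>0$. The quasi-Albanese map $\alpha$ sends the integral points into a finitely generated group. A subvariety of a semiabelian variety that meets such a group in a dense set is a translate of a subgroup \cite[Theorem 0.2]{Vo}. This applies to the closure of $\alpha(Y)$, which has dimension at most $k$.

The global sections of $\cF$ are the pullbacks of invariant forms, so their restrictions to $Y$ span a space of dimension at most $k$. They generate the image of \eqref{eq:pull}, which has rank $k$ and is therefore $\cO^{\oplus k}$. Almost ampleness now gives a nonzero section of $\phi^*A^{-1}$, which is impossible.
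\end{proof}

For a log canonical surface pair, let $X^c\to X$ be the \emph{canonical modification} away from $D$. It is obtained by resolving the singular points outside $D$ minimally and contracting the exceptional $(-2)$-curves. Thus $X^c\setminus D$ has Du Val singularities, and $K_{X^c}+D$ is positive on the exceptional curves. Call a stable pair \emph{admissible} if it is a log canonical surface pair with $K_{X^c}+D$ ample, or a smooth curve, in which case we put $X^c=X$.

\begin{lemma}\label{lem:adm}
A log canonical stable surface pair with almost ample log cotangent sheaf is admissible.
\end{lemma}
\begin{proof}
Take $Y=X$, and push the divisors of the sections of \eqref{eq:det} forward to $X^c$. They show that $K_{X^c}+D$ is big, and positive on every curve that meets $X_{\rm reg}\setminus D$. It is positive on the exceptional curves by construction. It is positive on the components of $D$ because $X^c=X$ near $D$. The Nakai criterion applies.
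\end{proof}

\section{A uniform bound for the degree}
For an integral closed substack $\cZ\subset\cM$, let $U_n$ be the coarse space of the fibered power $\cU^n_{\cZ}$. It is projective. Let $V_n\subset U_n$ be the open subset where none of the $n$ points is on the boundary.

\begin{proposition}\label{prop:power}
Work over $\mathbb C$. If admissible pairs are dense in $\cZ$, then $V_n$ is an integral variety, and it is of log general type for $n\gg0$.
\end{proposition}
\begin{proof}
Normality and ampleness are open conditions, and the canonical modification of the generic member spreads out. Hence the general member of $\cZ$ is admissible, and $\cU^n_{\cZ}$ is integral by flatness. Since the moduli stacks are proper, we can choose
\begin{itemize}
\item a smooth projective variety $B$ and an \'etale map from a dense open $B^\circ\subset B$ to $\cZ$, of generic degree $d$, with corresponding family $(X,D)\to B^\circ$;
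\item a stable family $f:(Y,E)\to B$ whose restriction to $B^\circ$ is $(X^c,D)$.
\end{itemize}
A pair is recovered from its canonical modification by contracting finitely many curves of negative self-intersection, and a surface has only countably many such curves. So the moduli map of $f$ has countable, hence finite, fibers on $B^\circ$. By Theorem \ref{thm:inputs}, $L=K_{Y/B}+E$ is big.

Let $F\subset Y$ consist of the fibers over $B\setminus B^\circ$, together with the points whose image in $X$ is fixed by a nontrivial automorphism of its fiber $(X_b,D_b)$. The automorphism scheme is finite and unramified, so $F$ is a proper closed subset. By Kodaira's lemma, for some $m$ with $mL$ Cartier,
\[
mL\sim A+f^*H+G,
\]
where $A$ and $H$ are very ample and $G$ is an effective Cartier divisor containing $F$. Put $G_n=\sum p_i^*G$. Then
\[
m(K_{Y^n_B}+E_n)-G_n\sim\sum p_i^*A+(nH+mK_B)|_{Y^n_B}.
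\]
Choose $n\ge md$ so large that $nH+mK_B$ is base point free. The divisor above is then very ample. Regard a section $\omega$ of it as a rational $m$-canonical form. For a divisorial valuation $w$, with discrepancy $a(w)\ge-1$ on $(Y^n_B,E_n)$, we have
\begin{equation}\label{eq:order}
\operatorname{ord}_w\omega\ \ge\ m\,a(w)+w(G_n).
\end{equation}

Let $(\overline V,\Delta)$ be a simple normal crossing compactification of a resolution of $V_n$. Let $\rho:\widehat V\to\overline V$ be its normalization in the function field of $Y^n_B$. The stack $\cU^n_{\cZ}$ has trivial generic stabilizer, so $\rho$ has degree $d$. We claim that $\omega$ is a section of $\rho^*m(K_{\overline V}+\Delta)$. For a prime divisor $w$ of $\widehat V$ with ramification index $e\le d$, this requires $\operatorname{ord}_w\omega\ge-m$ if $w$ lies over $\Delta$, and $\operatorname{ord}_w\omega\ge m(e-1)$ otherwise. The first inequality follows from \eqref{eq:order}. For the second, let $c$ be the generic point of the center of $w$ on $Y^n_B$.

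If $c\in F^n_B$, then $w(G_n)\ge n$, and so $\operatorname{ord}_w\omega\ge n-m\ge m(e-1)$.

If $c\notin F^n_B$, then $c$ lies over $B^\circ$ and its image in $\cU^n_{\cZ}$ has trivial stabilizer. Hence $X^n_{B^\circ}\to U_n$ is \'etale at the image of $c$, and $e=1$. Also $c\notin E_n$, because $c$ maps into $V_n$. The fibers of $Y^n_{B^\circ}\setminus E_n$ are smooth or are products of Du Val surfaces. Their singularities are rational and Gorenstein, so the same holds for the total space \cite{El}, which is therefore canonical. Thus $a(w)\ge0$ and $\operatorname{ord}_w\omega\ge0$.

This proves the claim. The forms $\omega$ define a birational map, so $\rho^*(K_{\overline V}+\Delta)$ is big. Since $\rho$ is finite, $K_{\overline V}+\Delta$ is big.
\end{proof}

\begin{theorem}\label{thm:degree}
Assume the Lang--Vojta conjecture. There is $j=j(K,S,\cM)$ such that, on every admissible pair $(X,D)\in\cM(K)$, some nonzero section of $\cO_X(j)$ vanishes at all the $ms$-integral points.
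\end{theorem}
\begin{proof}
Otherwise there are admissible pairs $(X_i,D_i)$, with sets $\cP_i$ of $ms$-integral points, for which the evaluation map
\begin{equation}\label{eq:eval}
H^0(X_i,\cO(j))\longrightarrow K^{\cP_i}
\end{equation}
is injective for $j=i$, and hence for all $j\le i$. Choose a minimal closed subset of the coarse space of $\cM_K$ that contains their moduli points for infinitely many $i$, and discard the other indices. By minimality, each of its nonempty open subsets contains the moduli points for almost all $i$. It is irreducible and has dense $K$-points, so it is geometrically irreducible. Let $\cZ$ be its reduced preimage, and take $n$ as in Proposition \ref{prop:power}.

The morphism $(\cU\setminus\cD_{\cU})^n_{\cZ}\to V_n$ extends to models over some $\cO_{K,S'}$. The images of all the sets $\cP_i^n$ are therefore $S'$-integral points of one model of $V_n$, since integrality of a $K$-point can be checked after a finite extension. By the conjecture, they lie in a proper closed subset.

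Take an \'etale map $T\to\cZ$ with $T$ integral and affine. For some $j$, a nonzero section of $\cO(j)^{\boxtimes n}$ on $\cU^n_T$ vanishes on the preimage of that closed subset. It is nonzero on the fibers over a dense open subset of $T$. So for almost all $i$, after extending scalars to $\overline K$, a nonzero element of $H^0(X_i,\cO(j))^{\otimes n}$ vanishes on $\cP_i^n$. But for $i\ge j$ the $n$th tensor power of \eqref{eq:eval} is injective, a contradiction.
\end{proof}

On a curve, a section of $\cO(j)$ has boundedly many zeros. This gives the following.

\begin{corollary}\label{cor:curves}
Assume the Lang--Vojta conjecture. The number of stably integral points on a smooth stable curve of genus $g$ with $k$ marked points is bounded in terms of $K,S,g,k$.
\end{corollary}

\section{The subvariety property}
\begin{lemma}\label{lem:tail}
Let $(\cX,\cD)$ be a good model of $(X,D)$, and let $f:Y\to X$ be the normalization of a curve not contained in $D$. Suppose that $(Y,E)$ is stable, where $E=f^{-1}(D)_{\rm red}$. If $P\in Y(K)$ is not stably integral and $f(P)$ is $ms$-integral, then the reduction of $f(Y)$ at some prime outside $S$ contains a tail.
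\end{lemma}
\begin{proof}
Extend $K$ so that $(Y,E)$ has a stable model and the points of $E$ are rational. Then $P$ meets a marked section $\sigma$ at a smooth point $y$ of a closed fiber. Make the residue field algebraically closed and localize at $y$. By blowing up points over $y$, at least once, we extend $f$ to a morphism from a regular surface to $\cX$.

The exceptional curves are copies of $\PP^1$. Together with the strict transforms of $\sigma$ and of the fiber $Y_0$, they form a tree in which $\sigma$ and $Y_0$ are leaves. The effective divisor $f^*\cD$ is supported on this tree, contains $\sigma$, and avoids the section $P$. So $P$ meets an exceptional curve that is not in the support. On the path from this curve to $\sigma$, let $Z$ be the last curve not in the support.

The curve $Z$ is exceptional and meets the support. If it does so in at most two points, then $f|_Z$ is a tail of type (1). Otherwise some branch of the tree at $Z$ contains neither $\sigma$ nor $Y_0$, and the part $G$ of $f^*\cD$ on that branch is nonzero. The divisor $G$ is exceptional and is disjoint from the rest of $f^*\cD$. Hence $f^*\cD\cdot G=G^2<0$, and some component of $G$ gives a tail of type (2).
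\end{proof}

\section{Uniformity for surfaces}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Here ``bounded'' means bounded in terms of $K,S,v$. Embed $X$ by $\cO(1)$, so that $X$ and $D$ have bounded degree. By Lemma \ref{lem:adm} and Theorem \ref{thm:degree}, the $ms$-integral points lie on a reduced curve $C$ of bounded degree. Its geometric components and its singular points are bounded in number. Discard the singular points. Each remaining $ms$-integral point lies on a unique geometric component, which is therefore defined over $K$, and it lifts to a $K$-point of the normalization $Y$ of that component.

Let $E\subset Y$ be the reduced preimage of $D$. The genus of $Y$ is bounded, and $\#E$ is bounded by B\'ezout's theorem. By Theorem \ref{thm:sub}, $(Y,E)$ is stable. If $Y$ has genus at least two, Corollary \ref{cor:curves} with $k=0$ bounds all of $Y(K)$. If no reduction of the component contains a tail, the lifted points are stably integral on $(Y,E)$ by Lemma \ref{lem:tail}, and Corollary \ref{cor:curves} bounds their number. The remaining components are the curves allowed in the statement.
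\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
It suffices to exclude tails of type (1) outside a finite set of primes that depends only on $\mathfrak M$. For a curve, the proof of Theorem \ref{thm:sub} does this in any characteristic, provided that the fiber has a log resolution $\mu$ and a pullback map $\mu^*\cF\to\Omega^1_{\widetilde X}(\log\widetilde D)$.

Cover $\mathfrak M$ by a scheme of finite type, and let $T$ be the constructible subset with geometrically normal fibers. At a point $\eta\in T$ of characteristic zero, the resolution and the map exist by Theorem \ref{thm:GK}. They spread out over a dense open subset of the closure of $\eta$. Here $\cF$ stays reflexive on the fibers by generic flatness, as it is the kernel of a map of vector bundles. By Noetherian induction, finitely many of these subsets cover $T_{\mathbb Q}$. Their complement in $T$ is constructible, so it lies over finitely many primes. Add these primes to $S$.
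\end{proof}

\appendix
\section{A counterexample}\label{app}
Let $W$ be a smooth projective surface with $\Omega^1_W$ ample; such surfaces exist over $\overline{\mathbb Q}$ (see \cite{De}). Let $u$ be the coordinate on $\PP^1$, and put $p=u^3-1$ and $\Sigma=\{p=0\}$. Ground fields are algebraically closed, of characteristic different from $2$ and $3$.

\subsection{Surfaces in \texorpdfstring{$\PP^1\times W$}{P1 x W}}
For an ample divisor $X\subset\PP^1\times W$, put $D=X\cap(\Sigma\times W)$. Call $X$ \emph{mild} if
\begin{enumerate}
\item $X$ has at worst ordinary double points, and $D$ is a curve with at worst nodes;
\item $X$ contains no subscheme $\PP^1\times\zeta$ or $\zeta\times C$. Here $C\subset W$ is a curve, and $\zeta$ is a nonreduced subscheme of length two of $W$ or of $\PP^1$, respectively.
\end{enumerate}
These conditions are open in families.

\begin{lemma}\label{lem:mild}
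If $X$ is mild, then $(X,D)$ is log canonical and its log cotangent sheaf is almost ample, with either ordinary or reflexive symmetric powers.
\end{lemma}
\begin{proof}
At a point of $D$, the pair has normal crossings or is formally the toric pair $(\{xy=z^2\},\{z=0\})$. So $(X,D)$ is log canonical, and $\cF$ is locally free along $D$.

Put $V=X\setminus D$. Let $\cS=\bigoplus\cS_q$ be the algebra of ordinary, or of reflexive, symmetric powers of $\cF$. It is finitely generated, because a double point is a quotient by $\pm1$. Let $\pi:P=\Proj\cS\to X$ and $\xi=\cO_P(e)$, with $e$ large and divisible. Let $\Lambda$ be the linear system in $|\xi|$ spanned by the pullbacks of
\[
H^0\big(\PP^1,\Omega^1_{\PP^1}(\log\Sigma)^{\otimes e}\big)\quad\text{and}\quad H^0(W,\Sym^e\Omega^1_W).
\]
These two spaces embed $\PP^1$ and $\PP(\Omega^1_W)$ respectively. A point of $P$ over $V_{\rm reg}$ is a tangent direction $(\tau_1,\tau_2)$ of $\PP^1\times W$, so $\Lambda$ has no base point there.

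Suppose that $\Lambda$ contracts a curve in $\pi^{-1}(V_{\rm reg})$. Along it, each $\tau_i$ vanishes everywhere or nowhere. If $\tau_1\ne0$, its image in $\PP^1$ is a point. If $\tau_2\ne0$, its image in $\PP(\Omega^1_W)$ is a point. These cannot both happen, because $\xi$ is ample on the fibers of $\pi$. If $\tau_1=0$, then $X$ contains some $\PP^1\times\zeta$. If $\tau_2=0$, then $X$ contains some $\zeta\times C$. Both are excluded, so there is no such curve.

Blow up the part of the base scheme of $\Lambda$ that lies over $D$. This gives $P'$; let $\xi'$ be the pullback of $\xi$ minus the exceptional divisor. The base locus of $\xi'$ lies in the fibers over the double points of $V$, on which $\xi'$ is ample. A line bundle on a projective scheme that is ample on its base locus is semiample, in any characteristic \cite[Theorem 1.10]{Fu}. Let $\psi$ be the morphism defined by $\xi'$, with $\psi_*\cO=\cO$. By the previous paragraph and the ampleness of $\xi$ on fibers, $\psi$ contracts no curve meeting $\pi^{-1}(V)$. It is therefore an isomorphism over the image of this open set.

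Let $A$ be ample on $X$. Serre's theorem, applied to $\psi_*\pi^*A^{-1}$, shows that some $m\xi'-\pi^*A$ is generated over $V$. So is $m\xi-\pi^*A$, because $P$ is normal over a neighborhood of $D$. For all large $i$, relative Serre vanishing shows that these sections give maps $(\cS_{ie}\otimes A)^{\oplus r}\to\cS_{(i+m)e}$ that are surjective over $V$. Fix such an $i$, and choose $j$ with $\cS_{ie}\otimes A^{j-1}$ globally generated. Iterating $j$ times shows that $\cS_{(i+jm)e}\otimes A^{-1}$ is generated over $V$.
\end{proof}

\subsection{The family}
Work over $\overline{\mathbb Q}$. Let $L$ be the square of a very ample line bundle on $W$, and let $x,y\in H^0(L)$ be general. The four curves $x=0$, $y=0$, $x=\pm y$ are smooth, and any two meet transversally in the finite nonempty set $B=\{x=y=0\}$. Put $R=xH^0(L)+yH^0(L)$. Let $R_d$ be the space of polynomials in $u$ of degree at most $d$ with coefficients in $R$, viewed as sections of $\cO(d)\boxtimes L^2$. For $F\in R_4$ and $G\in R_{10}$, define
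\[
\Psi=xy+pF\in R_7,\qquad \Phi_t=p\Psi+t(x^2-y^2)+t^2G\in R_{10}.
\]

\begin{lemma}\label{lem:general}
For general $F$ and $G$, the surface $\Psi=0$ and all the surfaces $\Phi_t=0$ with $t\ne0$ are mild. For all but finitely many $t$, the surface $\Phi_t=0$ and its boundary are smooth.
\end{lemma}
\begin{proof}
Let $d\ge4$. The space $R_d$ realizes all $2$-jets at points outside $\PP^1\times B$, and all $2$-jets in the ideal $(x,y)$ at points of $\PP^1\times B$. For each failure of mildness, we compare its codimension at a given location with the dimension of the set of locations.
\[
\begin{array}{l|c|c}
\text{failure}&\text{codimension}&\text{locations}\\ \hline
\text{worse singularity of $X$, off }\PP^1\times B&5&3\\
\text{worse singularity of $X$, on }\PP^1\times B&3&1\\
\text{worse singularity of $D$, off }\Sigma\times B&4&2\\
\text{worse singularity of $D$, on }\Sigma\times B&3&0\\
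X\supset\PP^1\times\zeta&\ge d+1&3\\
X\supset\zeta\times C\text{ for some }C&\ge3&1
\end{array}
\]
In the last row, the restriction to $\zeta\times W$ is an arbitrary pair $(g,h)\in R^2$. Either $g=0$, or $h$ vanishes on one of the finitely many components of the divisor of $g$. Each alternative imposes at least three conditions.

So the elements that are not mild have codimension at least two in $R_d$. For each $t\ne0$ the map $G\mapsto\Phi_t$ is an affine isomorphism. The bad pairs $(G,t)$ thus have codimension at least two, and a general $G$ occurs in none of them. The same count with $1$-jets shows that a general element of $R_{10}$ has $X$ and $D$ smooth. We arrange this for $\Phi_1$, which gives the last assertion.

For $\Psi$ the same counts apply away from $\Sigma$, where $p$ is a unit. Over $a\in\Sigma$ the fiber is the nodal curve $xy=0$, so the surface is smooth there except at $\{a\}\times B$. At those points the quadratic part is $xy+p(\alpha x+\beta y)$, which is nondegenerate for general $F$. Finally, a general $F(a)$ vanishes on no component of $xy=0$.
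\end{proof}

Let $\cC$ be the blow-up of $\PP^1\times\A^1_t$ at $\Sigma\times\{0\}$. Let $Z=\sum_{a\in\Sigma}Z_a$ be the exceptional divisor, and let $\sigma$ be the strict transform of $\Sigma\times\A^1$. In $\cC\times W$, put
\[
\cX=\operatorname{div}(\Phi)-Z\times W,\qquad\cD=\cX\cap(\sigma\times W).
\]
The chart of $\cC$ with coordinates $u$ and $z=t/p$ avoids $\sigma$. On it, $\cX$ has the equation
\begin{equation}\label{eq:chart}
\Psi+z(x^2-y^2)+pz^2G=0 .
\end{equation}
Note that $\cX$ contains $\cC\times B$.

\begin{proposition}\label{prop:family}
The family $(\cX,\cD)\to\A^1$ is stable, and every fiber has almost ample log cotangent sheaf under both readings.
\end{proposition}
\begin{proof}
For $t\ne0$, Lemma \ref{lem:mild} shows that the fiber is log canonical with almost ample log cotangent sheaf. By \eqref{eq:chart}, the fiber $X_0$ is the union of $X'=\{\Psi=0\}$ and the three surfaces
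\[
X_a=\{xy+z(x^2-y^2)=0\}\subset Z_a\times W.
\]
The surface $X_a$ meets $X'$ at $z=0$ and meets $\cD$ at $z=\infty$. Every fiber is a Cartier divisor in the product of a nodal curve with $W$. So $\cX$ is flat with Gorenstein fibers, and $\cD$ is a flat Cartier divisor.

The singular curves of $X_0$ are the curves $X'\cap X_a$ and $Z_a\times B$, and $X_0$ has normal crossings at their general points. The normalization of $X_0$, with the conductor added to the boundary, has two kinds of components. One is the mild surface $X'$ with its boundary over $\Sigma$, to which Lemma \ref{lem:mild} applies. The others are copies of the blow-up $\widetilde W$ of $W$ at $B$, mapped to $X_a$ by $z=xy/(y^2-x^2)$. Their boundary consists of the exceptional divisor $E$ and the strict transforms of the four curves above, so it has simple normal crossings.

Choose $k$ with $kL-E$ ample, and $q$ with $\Sym^q\Omega^1_W\otimes L^{-k}$ globally generated. Then $\Sym^q\Omega^1_{\widetilde W}\otimes\cO(E-kL)$ is generated outside $E$. Thus $(X_0,D_0)$ is semi-log canonical with almost ample log cotangent sheaf.

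Finally, $\omega_{\cC/\A^1}(\sigma)$ is the pullback of $\cO_{\PP^1}(1)$. By adjunction, $\omega_{\cX/\A^1}(\cD)$ is the restriction of $\cO(11)(-Z)\boxtimes(\omega_W\otimes L^2)$. The first factor has degree $11$ on the smooth fibers of $\cC$, and degrees $8,1,1,1$ on the components of the singular fiber. The second factor is ample. So $\omega_{\cX/\A^1}(\cD)$ is relatively ample.
\end{proof}

\subsection{The integral points}
\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $v$ be the common volume of the fibers, and fix $b\in B$. Spread the construction and the point $b$ out over a ring $\cO_{K,S}$ in which $6$ is invertible. After enlarging $S$, the following open conditions hold at every prime: $W$ is smooth, $\Omega^1_W$ and $L$ are ample, the four curves are smooth and transversal, and the surfaces $\Psi=0$ and $\Phi_t=0$ are mild for all $t\ne0$. Indeed, the locus where one of them fails is constructible and has no point of characteristic zero. The proof of Proposition \ref{prop:family} then applies to every geometric fiber over $\A^1_{\cO_{K,S}}$.

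Enlarge $K$ and $S$ again, so that the moduli map extends to $\A^1_{\cO_{K,S}}\to\mathfrak M$ and the pullback of $(\mathfrak U,\mathfrak D)$ is $(\cX,\cD)$. For a nonzero integer $t$, restriction to the section $t$ is then a good model of $(X_t,D_t)$, and all its fibers have almost ample log cotangent sheaf.

Take $t=m!$ with $m$ large, so that $X_t$ and $D_t$ are smooth. For each integer $u$ with $2\le u\le m^{1/3}$, the number $z=t/(u^3-1)$ is an integer. So $(u,z,b)$ is a section of the good model that lies in the chart \eqref{eq:chart}, and it avoids $\cD$. Hence $(X_t,D_t)$ has at least $\lfloor m^{1/3}\rfloor-1$ $ms$-integral points, while $K$, $S$ and $v$ are fixed.
\end{proof}

\begin{remark}
The step of \cite{ADT} that this contradicts is the subvariety property, Corollary 11.5. The proofs of Propositions 11.3 and 11.4 there assert that a component in the double locus separates from the boundary in the semistable model, and that it has even intersection number with the boundary. Here the closure of $\PP^1\times\{b\}$ is $\cC\times\{b\}$, which is already semistable. Its component $Z_a\times\{b\}$ lies in the double locus and passes through a node of $D_0$, but its intersection number with $\cD$ is one. It is a tail.
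\end{remark}

\end{document}
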